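\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\op}[1]{\mbox{\sc #1}}
\newcommand{\VEB}{\mbox{\sc veb}}
\newcommand{\RAM}{\mbox{\sc ram}}
\newcommand{\MSB}{\operatorname{MSB}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\inc}{\mathrel{+\!\!=}}

\title{\bf Approximate Data Structures without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Matias, Vitter, and Young on
approximate van Emde Boas data structures. The theorem provides an ordered
multiset whose operations take constant time when the permitted error is
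inverse polylogarithmic, and $O(\log\log n)$ time when it is inverse
polynomial. We obtain the same time and space bounds for every word size.

Our structure consists of a sorted list and four tables. It indexes the
{\em gaps\/} between consecutive keys. Each gap runs one binary search and
adds a record of that search to the tables, without regard to any other gap.
A query retraces the search of the gap that contains it. One short loop
performs all table updates, for insertion and deletion alike. There are no
substructures to create, destroy, or rebalance, and no amortization.
\end{abstract}

\section{Introduction}

A van Emde Boas data structure (\VEB)~\cite{VKZ} maintains an ordered multiset
of integers under insertions, deletions, and neighbor queries. Matias, Vitter,
and Young~\cite{MVY} showed that it can be made faster if nearly equal
elements need not be told apart. An {\em approximate\/} \VEB{} fixes a
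nondecreasing function $f$ and behaves as an exact \VEB{} on the {\em keys\/}
$f(x)$. It is {\em $(1+\epsilon)$-approximate\/} if $y\ge(1+\epsilon)x$
implies $f(y)>f(x)$, and {\em $\Delta$-approximate\/} if $y\ge x+\Delta$
implies $f(y)>f(x)$. Their main result is the following.

\begin{theorem}[\cite{MVY}]\label{thm:main}
Let $U\ge2$, $0<\epsilon\le1$, and $0<\Delta\le U$. On a \RAM{} with $b$-bit
words there are a $(1+\epsilon)$-approximate \VEB{} on $[1,U]$ and a
$\Delta$-approximate \VEB{} on $[0,U]$ with the following bounds. Let
\[
K=\frac{\log U}{\epsilon}\quad\mbox{or}\quad K=\frac{U}{\Delta},
\quad\mbox{respectively, and let}\quad t=\log(2+\log_b K).
\]
\op{Insert}, \op{Delete}, and \op{Search} take $O(t)$ time, and the other
operations take constant time. For a current multiset $S$, the space is
\begin{enumerate}
\item[(i)] $O(K)$ words besides $O(1)$ per element, with deterministic
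worst-case time bounds; or
\item[(ii)] $O(|S|+|f(S)|\,t)$ words, where $|f(S)|$ counts distinct keys,
using dynamic hashing and with the time bounds holding with high probability.
\end{enumerate}
\end{theorem}

Logarithms are binary unless marked. Thus $t$ is $\log\log_b K$, adjusted to
be at least~$1$. If $b=\Omega(\log nU)$ for an input of size $n$, then
$\log_b\log U=O(1)$, and the theorem gives these times:
\[
\begin{array}{|c||c|c|}\hline
1/\epsilon\ \mbox{ or }\ U/\Delta & \le\polylog(nU) & \le\exp(\polylog(n))\\
\hline\hline
\mbox{time per operation} & O(1) & O(\log\log n)\\ \hline
\end{array}
\]

We prove Theorem~\ref{thm:main} without assuming any predecessor data
structure. As in~\cite{MVY}, a rounding step reduces the universe to $O(K)$
keys. The real work is the exact problem on these keys, and that is the part
we simplify.

\subsection{Description of the data structure}

Keep the elements in a list sorted by key. Consecutive distinct keys $p<q$
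determine a {\em gap\/} $[p,q)$, and a search amounts to finding the gap that
contains a given key $z$.

Divide the universe into nested blocks of sizes $1,w,w^2,\ldots$, with $w$
about the word size. Each gap finds the smallest block containing both of its
endpoints by binary search on the block size. When its endpoints fall in one
block, it increments that block's counter. When they fall in two blocks, it
writes its name in both.

The query $z$ does not know its gap, but it can run the same binary search. At
each step it looks at its own block. If the block holds both endpoints of the
gap, the counter is positive. If it holds one endpoint, the gap's name is
written there, and the query is finished. If it holds neither, the block lies
within the gap, so it contains no stored key and the counter is zero. Thus the
query either finds the gap or learns which way the gap's search went. One
bit-vector operation settles the last step.

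What a gap writes depends on that gap alone. An update therefore subtracts the
contributions of the gaps it destroys and adds those of the gaps it creates,
three gaps at most.

\subsection{Outline}

Section~\ref{sec:apps} recalls the applications, and
Section~\ref{sec:related} compares our proof with earlier ones.
Section~\ref{sec:model} fixes the machine model. Section~\ref{sec:proof}
contains the whole proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:concl} concludes.

\section{Applications}\label{sec:apps}

The two graph results below are due to Matias, Vitter, and Young. We include
short derivations from Theorem~\ref{thm:main}. The graph has $n$ vertices, $m$
edges, and edge costs $c(e)\in\{0,\ldots,U\}$, and $b=\Omega(\log nU)$. The
number $0$ is given a key of its own, below all others.

\subsection{Minimum spanning trees}

\begin{corollary}
For $0<\epsilon\le1$, Prim's algorithm with a $(1+\epsilon)$-approximate
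\VEB{} finds a spanning tree of a connected graph with at most $1+\epsilon$
times the minimum cost, in time
$O\bigl((n+m)\log(2+\log(1/\epsilon)/\log\log nU)\bigr)$.
\end{corollary}

\begin{proof}
Let $g(e)$ be the least number with the same key as $c(e)$, so that
$g\le c\le(1+\epsilon)g$. The run is a run of the exact algorithm on the costs
$g$. If $T$ is its output and $T^*$ is optimal for $c$, then
$c(T)\le(1+\epsilon)g(T)\le(1+\epsilon)g(T^*)\le(1+\epsilon)c(T^*)$.
There are $O(n+m)$ queue operations.
\end{proof}

\subsection{Shortest paths}

\begin{corollary}
Let $0<\epsilon\le2$ and $\delta=\epsilon/(2n)$. Dijkstra's algorithm with a
$(1+\delta)$-approximate \VEB{} finds all distances from a source within a
factor $1+\epsilon$, in time
$O\bigl((n+m)\log(2+\log(n/\epsilon)/\log\log nU)\bigr)$.
\end{corollary}

\begin{proof}
Each reachable vertex is scanned once, and its label $d(v)$ is then frozen.
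Finite labels are lengths of simple paths, so $\dist(v)\le d(v)\le nU$. We
claim that the $i$th vertex scanned has $d(v)\le(1+\delta)^{i-1}\dist(v)$.
This is clear for the source. For $i>1$, consider the moment when $v$ is
chosen, and let $y$ be the first unscanned vertex on a shortest path to $v$.
The vertex before $y$ has been scanned, so $y$ is in the queue, and by
induction $d(y)\le(1+\delta)^{i-2}\dist(y)$. The claim follows from
$d(v)\le(1+\delta)d(y)$ and $\dist(y)\le\dist(v)$. Finally,
$(1+\delta)^n\le\exp(\epsilon/2)\le1+\epsilon$, and there are $O(n+m)$ queue
operations.
\end{proof}

The third application in~\cite{MVY}, to on-line convex hulls, also uses the
\VEB{} only through its operations, so our structure can be substituted there.
We do not revisit its geometric analysis.

\section{Related work}\label{sec:related}

\paragraph{Recursive structures.}
The simplest earlier proof of Theorem~\ref{thm:main} that we know is the
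textbook \VEB{} recursion~\cite[Chapter~20]{CLRS}, stopped when the universe
fits in a word. This is essentially the proof in~\cite{MVY}. Its difficulty is
that an update to a key may have to change both the key's cluster and the
summary of nonempty clusters. To avoid two costly recursive calls, one keeps
singletons, or minima, out of the recursion. Separate case analyses for
insertion and deletion then show that the exception can be maintained and that
one of the two calls is always trivial. For the space bound~(ii),
substructures are created and destroyed as sets grow and shrink. Equal keys
are handled by an additional layer of buckets.

Our binary search is the same recursion, unrolled: trying smaller blocks
corresponds to entering a cluster, and trying larger ones to entering the
summary. The difference is that a gap, unlike a key, goes in just one of these
two directions. So the exception and both case analyses disappear. The space
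bound becomes a count of the cells written per gap, and equal keys need no
buckets because there is no gap between them.

\paragraph{Binary search in tries.}
Willard's x-fast trie~\cite{Willard} has a very simple query, a binary search
over the levels of a trie, but an update may touch every level. His y-fast
trie repairs this with balanced search trees that are split and merged.
Dynamic z-fast tries~\cite{BBV} instead maintain a compacted trie with hashed
handles and auxiliary pointers; a version of z-fast search with word-size
degree appears in~\cite{CLGNPU}. Ehrhardt~\cite{Ehrhardt} gives a detailed
account of structures of this family. P\v{a}tra\c{s}cu and Thorup~\cite{PT}
determine the optimal randomized bounds for dynamic predecessor search, which
include a term of the form $\log\log_b K$.

\paragraph{Markers and intervals.}
The closest precedent for our updates is the prefix-matching scheme of
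Waldvogel, Varghese, Turner, and Plattner~\cite{WVTP}. There a stored prefix
leaves markers only at levels visited by a binary search for its length, and
we borrow this idea. Their markers can lead a query astray, so they carry
precomputed answers that depend on other prefixes. Ours cannot, because gaps
are disjoint. Filing an interval at the node that separates its endpoints is
the principle of the interval tree~\cite{Edelsbrunner}. Recursions of \VEB{}
type that distinguish objects inside a block from objects crossing its
boundary are familiar from orthogonal point location~\cite{BKS,Chan}. Our
contribution is to apply these ideas to the gaps of a dynamic set, so that the
index is a sum of independent contributions. We have not seen this
construction elsewhere.

\section{Model of computation}\label{sec:model}

We use the \RAM{} of~\cite{MVY}. Words have $b\ge2$ bits. Integer arithmetic,
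shifts, bitwise operations, addressing, and $\MSB(x)=\lfloor\log x\rfloor$
take constant time. Elements and the parameters $U,\epsilon,\Delta$ are
fixed-point binary numbers occupying a constant number of words.

A {\em table\/} maps indices in $\{0,\ldots,N-1\}$, where $N=2^{O(b)}$, to
values of $O(1)$ words, all initially zero. We use the two standard
implementations that are also used in~\cite{MVY}.
\begin{enumerate}
\item[(i)] A lazily initialized array takes $O(N)$ words, with constant
worst-case time for creation and for each access~\cite[Exercise~2.12]{AHU}.
\item[(ii)] A dynamic hash table holding only the nonzero entries takes space
linear in their number, with constant time per access with high
probability~\cite{DM,DGMP}.
\end{enumerate}
These are the only outside results used in the proof of
Theorem~\ref{thm:main}.

\section{Approximate data structures from gaps}\label{sec:proof}

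We store each element in a record of a doubly linked list sorted by key. The
record's {\em name\/} is its address, a positive integer. The operations are
as follows.
\begin{itemize}
\item $\op{Insert}(x,d)$ adds the element $x$ with datum $d$ and returns its
name.
\item $\op{Delete}(u)$ removes the record named $u$.
\item $\op{Search}(x)$ returns the name of the last record with key at most
$f(x)$, or {\bf nil} if there is none.
\item $\op{Minimum}$, $\op{Maximum}$, $\op{Predecessor}(u)$,
$\op{Successor}(u)$, $\op{Element}(u)$, and $\op{Data}(u)$ are read from the
list in constant time.
\end{itemize}
Only the first three need further discussion.

\subsection{Reduction to the exact problem}

The rounding is that of~\cite{MVY}, namely truncation to a floating-point or
fixed-point number.

\begin{lemma}\label{lem:round}
In both cases of Theorem~\ref{thm:main} there is a suitable function $f$,
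computable in constant time, whose values are nonnegative integers of size
$O(K)$.
\end{lemma}

\begin{proof}
In the additive case let $f(x)=\lfloor x/2^{\MSB(\Delta)}\rfloor$. The divisor
lies in $(\Delta/2,\Delta]$, so numbers at least $\Delta$ apart get different
keys, and $f(U)\le2U/\Delta$.

In the multiplicative case let $k=-\MSB(\epsilon)$, so that
$\epsilon/2<2^{-k}\le\epsilon$. Cut each interval $[2^\ell,2^{\ell+1})$,
$\ell\ge0$, into $2^k$ equal half-open cells, and number all the cells from
left to right. The cell of $x$ has number
\[
f(x)=2^k(\ell-1)+\lfloor 2^{k-\ell}x\rfloor,\qquad \ell=\MSB(x).
\]
Its width is $2^{\ell-k}\le\epsilon x$, so $(1+\epsilon)x$ lies in a later
cell. Also $f(U)<2^k(1+\log U)=O(K)$.
\end{proof}

\subsection{Implementation}

\paragraph{Blocks.}
Let $P=2^\lambda$ be the least power of two with $P\ge2$ and $P>f(U)$, so that
$P=O(K)$. Add $P$ to $f$, so that all keys lie in $[P,2P)$. Let $w=2^\beta$ be
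the largest power of two not exceeding $b$, and let
$h=\lceil\lambda/\beta\rceil=O(1+\log_b K)$. For a key $z$ and $0\le i\le h$,
write
\[
z_i=\lfloor z/w^i\rfloor ,
\]
which is computed by a shift. The keys with a given value of $z_i$ form an
interval, called a {\em block of height $i$}. We identify the block with that
value. Blocks of different heights get different values, since $z_i$ has
exactly $\lambda+1-i\beta\ge2$ bits for $i<h$, while $z_h\le1$. Blocks of
height $0$ are single keys, and there is just one block of height $h$. The
{\em children\/} of a block $B$ of positive height are the blocks $wB+j$ with
$0\le j<w$.

\paragraph{Gaps.}
If a record $u$ has key $p$, and the next record exists and has key $q>p$,
then $u$ {\em owns the gap\/} $[p,q)$. No other record owns a gap, and neither
does {\bf nil}. The gaps partition the range from the least stored key up to,
but excluding, the greatest. No stored key lies strictly between the endpoints
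of a gap.

A gap $[p,q)$ {\em leaves\/} a block $B$ if $p\in B$ and $q\notin B$; it then
contains the last key of $B$. It {\em enters\/} $B$ if $p\notin B$ and
$q\in B$; it then contains the key just before $B$. Since gaps are disjoint,
\begin{equation}\label{eq:unique}
\mbox{at most one gap leaves a given block, and at most one enters it.}
\end{equation}

\paragraph{Tables.}
There are four tables indexed by blocks. The table $C$ holds counters, $L$ and
$R$ hold names, and $W$ holds $w$-bit vectors. They are changed only by the
procedure \op{Post} in Figure~\ref{fig:code}, called with a sign
$\sigma=\pm1$.

\begin{figure}[t]
\hrule\smallskip
\begin{tabbing}
\quad\=\qquad\=\qquad\=\kill
$\op{Post}(u,\sigma)$\\
\>{\bf if} $u$ owns no gap {\bf then return}; otherwise let $[p,q)$ be its gap\\
\>$\lo\gets-1$; \ $\hi\gets h$\\
\>{\bf while} $\hi-\lo>1$ {\bf do}\\
\>\>$i\gets\lfloor(\lo+\hi)/2\rfloor$\\
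\>\>{\bf if} $p_i=q_i$ {\bf then} $C[p_i]\inc\sigma$; \ $\hi\gets i$\\
\>\>{\bf else} $L[p_i]\inc\sigma u$; \ $R[q_i]\inc\sigma u$; \ $\lo\gets i$\\
\>$W[p_{\hi}]\inc\sigma\,2^{\,p_{\lo}\bmod w}$\\[2ex]
$\op{Locate}(z)$\\
\>$\lo\gets-1$; \ $\hi\gets h$\\
\>{\bf while} $\hi-\lo>1$ {\bf do}\\
\>\>$i\gets\lfloor(\lo+\hi)/2\rfloor$\\
\>\>{\bf if} $L[z_i]$ or $R[z_i]$ names a record whose gap contains $z$
    {\bf then return} that name\\
\>\>{\bf if} $C[z_i]>0$ {\bf then} $\hi\gets i$ {\bf else} $\lo\gets i$\\
\>$j\gets\MSB\bigl(W[z_{\hi}]\bmod 2^{\,z_{\lo}\bmod w}\bigr)$\\
\>{\bf return} $L[w\,z_{\hi}+j]$
\end{tabbing}
\hrule
\caption{All the code that accesses the tables.}\label{fig:code}
\end{figure}

\subsection{Updates}

We maintain a single invariant:
\begin{quote}\em
The tables are what one gets by starting from zero and calling
$\op{Post}(u,+1)$ once for each record $u$.
\end{quote}
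The amounts added by $\op{Post}(u,\sigma)$ depend only on $\sigma$, $u$, and
the gap of $u$, and they change sign with $\sigma$. So to keep the invariant,
it suffices to subtract a record's contribution before its gap changes and to
add it afterwards:
\begin{itemize}
\item $\op{Insert}(x,d)$. Let $a=\op{Search}(x)$. Call $\op{Post}(a,-1)$. Link
a new record $u$ after $a$, or at the front if $a$ is {\bf nil}. Call
$\op{Post}(a,+1)$ and $\op{Post}(u,+1)$, and return $u$.
\item $\op{Delete}(u)$. Let $a=\op{Predecessor}(u)$, possibly {\bf nil}. Call
$\op{Post}(a,-1)$ and $\op{Post}(u,-1)$. Unlink $u$, and call
$\op{Post}(a,+1)$.
\end{itemize}

We note what the invariant says about the entries. When \op{Post} runs on a
gap $[p,q)$, it keeps $p_{\hi}=q_{\hi}$. As $p_0\ne q_0$, its loop ends with
$\lo=\hi-1\ge0$. Thus $\lo$ was assigned inside the loop, and the gap leaves
the child $p_{\lo}$ of $p_{\hi}$. By~\eqref{eq:unique}, no two gaps add the
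same power of two to the same entry of $W$. Likewise, no two gaps contribute
to the same entry of $L$, or to the same entry of $R$. Hence the entries of
$L$ and $R$ are names or zero, and those of $W$ are sums without carries.
Moreover, $C[B]>0$ only if $B$ contains a stored key, and bit $j$ of $W[B]$ is
set only if the child $wB+j$ contains one.

\subsection{Searching}

$\op{Search}(x)$ computes $z=f(x)$. It returns {\bf nil} if the list is empty
or $z$ is below the first key, and it returns the last record if $z$ is at
least the last key. Otherwise $z$ lies in a gap, whose owner is the required
record, and \op{Search} returns $\op{Locate}(z)$.

\begin{lemma}\label{lem:locate}
If $z$ lies in the gap $[p,q)$ owned by $u$, then $\op{Locate}(z)$ returns $u$.
\end{lemma}

\begin{proof}
An answer given inside the loop has been checked, so suppose that none is
given. We show by induction that $\op{Locate}(z)$ and $\op{Post}(u,+1)$ go
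through the same values of $\lo$ and $\hi$. Suppose that both are about to
test height $i$, and note that $p_i\le z_i\le q_i$.

If $p_i=q_i$, then \op{Post} increments $C[z_i]$. So $C[z_i]>0$, and both
procedures set $\hi\gets i$.

If $p_i<q_i$, then \op{Post} writes $u$ in $L[p_i]$ and $R[q_i]$. Since
\op{Locate} does not return, we have $p_i<z_i<q_i$. The block $z_i$ therefore
lies strictly between $p$ and $q$ and contains no stored key. So $C[z_i]=0$,
and both procedures set $\lo\gets i$.

At the end $z_{\hi}=p_{\hi}$. Since $\lo=\hi-1$ was assigned in the second
case, $L[p_{\lo}]=u$ and $p_{\lo}<z_{\lo}<q_{\lo}$. In $W[z_{\hi}]$, the bit of
the child $p_{\lo}$ has been set by \op{Post}. The children between $p_{\lo}$
and $z_{\lo}$ contain no stored key, so their bits are zero. Now $j$ is the
highest set bit below that of the child $z_{\lo}$. Hence
$w\,z_{\hi}+j=p_{\lo}$, and \op{Locate} returns $u$.
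\end{proof}

\paragraph{Analysis.}
Each loop in Figure~\ref{fig:code} has at most $\lceil\log(h+1)\rceil=O(t)$
iterations. An iteration uses a constant number of word operations, list
accesses, and table accesses. Every operation calls \op{Locate} at most once
and \op{Post} at most three times, which gives the time bounds. The empty
structure has all tables zero.

The list takes $O(|S|)$ words. All table indices are below $2P=O(K)$, so
arrays give the space bound~(i). There are at most $|f(S)|$ gaps, and each
contributes to $O(t)$ entries. All other entries are zero, so hashing gives
the space bound~(ii). This proves Theorem~\ref{thm:main}. \qed

\section{Conclusions}\label{sec:concl}

Indexing gaps makes the bounds of Matias, Vitter, and Young follow from one
additive invariant and Lemma~\ref{lem:locate}. Without the rounding step, the
same argument gives an exact \VEB{} on a universe of size $U$ with
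$O(\log(2+\log_b U))$ time per operation.

If the classical $O(\log\log U)$ bound is enough, the construction becomes
shorter still. Take $w=2$. A block then has only two children, so the final
situation $p_{\lo}<z_{\lo}<q_{\lo}$ in the proof of Lemma~\ref{lem:locate}
cannot occur. The table $W$ and the lines after the two loops can then be
dropped.

\end{document}
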